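# A Short Proof of the Order Optimality of Caching and Coded Multicasting with Random Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server with $m$ files multicasts to $n$ users, each of which has a cache of $M$ files and makes an independent random request. Ji, Tulino, Llorca and Caire showed that, for Zipf demands, Random LFU placement with coded delivery attains the minimum expected rate up to a constant factor. We give a short, self-contained proof of this result. The converse is a single inequality, valid for every popularity distribution and all system parameters. It follows from the chain rule of entropy, applied to one randomly chosen set of users. The same inequality determines the optimal expected rate within a factor of 9 for arbitrary popularities.

## I. Introduction

Caches at the users reduce the load of a shared link in two ways: they serve part of each request locally, and they let one coded transmission serve several requests. In [3], [4], Maddah-Ali and Niesen showed that schemes combining these gains are order optimal for worst-case demands. When demands follow a popularity distribution, the relevant quantity is the *expected* rate, and the main difficulty is to bound it from below.

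In [1], Ji *et al.* introduced the Random Popularity-based (RAP) and Random Least-Frequently-Used (Random LFU) schemes, and stated their order optimality for Zipf demands with parameter $\alpha\ne1$. The proofs appear in [2]. There, the converse combines a worst-case cut-set bound with two concentration estimates, and its free parameters are tuned separately in each scaling regime of $n,m,M$.

In [5], Niesen and Maddah-Ali related the expected rate to the worst-case rate through a genie that equalizes the popularities within a group of files. In [6], Zhang *et al.* obtained a constant gap for arbitrary popularities, using a popularity threshold of order $1/(nM)$. Their converse also reduces the problem to uniform and worst-case systems, and it merges unpopular files into virtual popular ones. In [7], Wang *et al.* bounded the expected rate directly, by applying the chain rule to a fixed set of users. Their bound is order-tight for uniform demands, but not for all Zipf demands (see Section V).

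Our proof combines the idea of discarding users at random, which goes back to the genie of [5], with the chain-rule estimate of [7]. The new observation is that it suffices to *truncate* the popularities at a level $\theta$, without making them uniform. A file of popularity $q_f$ then counts as $\min\{1,q_f/\theta\}$ of a file, so popular and unpopular files are handled in the same sum. The converse needs no worst-case bound, no merging of files, no concentration inequality and no distinction between regimes. The achievability argument is that of [4] and [2], and is included for completeness.

## II. Network Model and Problem Formulation

The library $W=(W_1,\dots,W_m)$ consists of independent, uniformly distributed $F$-bit files. User $u\in\{1,\dots,n\}$ stores an arbitrary function $Z_u$ of $W$ of at most $MF$ bits. The demands $\mathbf d=(d_1,\dots,d_n)$ are independent of $W$ and i.i.d. with distribution $q_1\ge\dots\ge q_m>0$. The server sends a binary string $X$ that depends on $(W,\mathbf d)$, and user $u$ decodes $W_{d_u}$ from $(X,Z_u,\mathbf d)$.

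The expected rate is the mean length of $X$ divided by $F$. Let $\bar R^*$ be the infimum of the expected rates achievable with error probability tending to zero as $F\to\infty$. A lower bound on $\bar R^*$ applies in particular to zero-error schemes. Shared randomness independent of $(W,\mathbf d)$ is allowed, in which case all entropies below are conditioned on it.

We assume $n\ge2$ and $0<M<m$. (For $M=0$ it is optimal to send each requested file once, and for $M=m$ nothing is sent.) Throughout, $M_+=\max\{M,1\}$.

## III. Achievable Scheme

This section recalls the schemes of [1] and bounds their rates.

### A. Caching Placement Scheme

Split each file into $B$ packets. Let $\mathbf p$ be a probability vector with $\pi_f:=p_fM\le1$ for all $f$. Each user independently stores $\lfloor\pi_fB\rfloor$ uniformly chosen packets of file $f$.

Random LFU with an integer cutoff $\widetilde m\in[M,m]$ uses the vector $\tilde{\mathbf p}$ that is uniform on $\{1,\dots,\widetilde m\}$. The cutoff $\widetilde m=M$ is ordinary LFU. We allow it also for noninteger $M$, where it stores the first $\lfloor M\rfloor$ files and a fraction $M-\lfloor M\rfloor$ of the next. For any cutoff, put
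$$
T=\int_{\widetilde m}^{m}q_{\lceil z\rceil}\,dz,\qquad V=\frac{\widetilde m-M}{M_+}+nT .
$$
For integer $\widetilde m$, $T$ is the tail probability $\sum_{f>\widetilde m}q_f$.

### B. Coded Multicast Delivery

The conflict graph has one vertex for each pair formed by a user and a packet that this user requests but has not cached. Two vertices are nonadjacent exactly when they carry the same packet, or when each of the two users has cached the other's packet. The server takes an optimal coloring, with $\chi$ colors, and sends the XOR of the distinct packets in each color class. Given the placement, the expected rate is $\bar R(\mathbf p)=\mathbb E_{\mathbf d}[\chi]/B$.

### C. Achievable Expected Rate

Let $g_\ell(f)=\pi_f^{\ell-1}(1-\pi_f)^{n-\ell+1}$, with $0^0=1$. The upper bound of [1] is $\bar R^{\rm ub}(\mathbf p)=\min\{\psi(\mathbf p),\bar m\}$, where
$$
\psi(\mathbf p)=\sum_{\ell=1}^n\binom n\ell\,\mathbb E\max_{u\le\ell}g_\ell(d_u)
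$$
and $\bar m$ is the expected number of distinct requested files.

**Lemma 1.** For every $\mathbf p$, we have $\bar R(\mathbf p)\le\bar R^{\rm ub}(\mathbf p)$ with probability tending to one as $B\to\infty$.

*Proof.* Using one color per distinct packet gives $\bar R(\mathbf p)\le\bar m$.

For a set $J$ of users and $u\in J$, let $\mathcal V_{u,J}$ be the set of vertices of user $u$ whose packet is cached by exactly the users in $J\setminus\{u\}$. These sets partition the vertices, and no edge joins $\mathcal V_{u,J}$ to $\mathcal V_{u',J}$ for $u\ne u'$. Hence
$$
\chi\le\sum_{J\neq\emptyset}\max_{u\in J}|\mathcal V_{u,J}|.
$$
A given packet of file $d_u$ contributes to $\mathcal V_{u,J}$ with probability tending to $g_{|J|}(d_u)$, and two given packets both contribute with probability tending to its square. By Chebyshev's inequality, $|\mathcal V_{u,J}|/B\to g_{|J|}(d_u)$ in probability. There are finitely many triples $(\mathbf d,u,J)$, so $\bar R(\mathbf p)\le\psi(\mathbf p)+o(1)$ with high probability.

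The $o(1)$ term is absent if all $\pi_f\in\{0,1\}$. Otherwise, take $f$ with $0<\pi_f<1$. When all users request $f$, each packet cached nowhere has been counted $n$ times but needs only one color. This saves a positive constant in the expected rate, which absorbs the $o(1)$. ∎

RAP uses the vector $\mathbf p$ that minimizes $\bar R^{\rm ub}$. Every upper bound on $\bar R^{\rm ub}(\tilde{\mathbf p})$ therefore holds, with high probability, for both Random LFU and RAP.

**Lemma 2.** For an integer cutoff,
$$
\psi(\tilde{\mathbf p})\le\Phi:=\Big(\frac{\widetilde m}{M}-1\Big)\Big(1-\Big(1-\frac M{\widetilde m}\Big)^{n(1-T)}\Big)+nT. \tag{1}
$$
For every cutoff, $\bar R^{\rm ub}(\tilde{\mathbf p})\le V$ if $M\ge1$, and $\bar R^{\rm ub}(\tilde{\mathbf p})\le2V$ if $M<1$.

*Proof.* Let $\widetilde m$ be an integer and $\pi=M/\widetilde m$. For $f>\widetilde m$ we have $g_1(f)=1$, and $g_\ell(f)=0$ for $\ell\ge2$. The binomial theorem gives
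$$
\begin{aligned}
\psi(\tilde{\mathbf p})&=nT+\sum_{\ell=1}^n\binom n\ell(1-T^\ell)\,\pi^{\ell-1}(1-\pi)^{n-\ell+1}\\
&=nT+\frac{1-\pi}{\pi}\Big(1-\big(1-\pi(1-T)\big)^n\Big).
\end{aligned}
$$
Bernoulli's inequality $1-\pi(1-T)\ge(1-\pi)^{1-T}$ yields (1).

If $M\ge1$, then $\Phi\le V$. If $\frac12\le M<1$, then $\Phi\le2V$. If $M<\frac12$, then $\bar m\le\widetilde m+nT\le2V$. Finally, for $\widetilde m=M$, replacing each maximum in $\psi$ by a sum gives $\psi\le n\sum_fq_f(1-\pi_f)=nT=V$. ∎

## IV. Order Optimality

**Definition 1.** A scheme is *order optimal* if the ratio of its expected rate to $\bar R^*$ is bounded, as $n\to\infty$, by a constant that does not depend on $n,m,M$.

The Zipf distribution is $q_f=f^{-\alpha}/H_m$, where $H_m=\sum_{i=1}^mi^{-\alpha}$. The next two theorems, together with Lemma 1, show that Random LFU and RAP are order optimal for this distribution.

**Theorem 1.** Let $0\le\alpha<1$ and $\rho=n(1-\alpha)M/m$. Take $\widetilde m=m$ if $\rho\ge1$. Otherwise take $\widetilde m=\lceil\max\{M,\rho^{1/\alpha}m\}\rceil$, reading $\rho^{1/\alpha}$ as $0$ when $\alpha=0$. For all $n\ge n_0(\alpha)$ and all $m,M$,
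$$
\bar R^{\rm ub}(\tilde{\mathbf p})\le\min\{\Phi,m\}\le\min\Big\{\frac mM-1,\,n,\,m\Big\}\le\frac{18}{1-\alpha}\,\bar R^*. \tag{2}
$$

**Theorem 2.** Let $\alpha>1$, $x=(nM_+)^{1/\alpha}$ and $\widetilde m=\min\{m,\max\{M,\lceil x\rceil\}\}$. For all $n,m,M$,
$$
\bar R^{\rm ub}(\tilde{\mathbf p})\le18\cdot2^\alpha\frac{\alpha}{\alpha-1}\,\bar R^*, \tag{3}
$$
and the bounds of Table I hold. Moreover, for $b\ge1$, (3) remains true with $b^\alpha$ in place of $2^\alpha$ if $\lceil x\rceil$ is replaced by any integer $y\in[x/b,bx]$.

**Table I.** Cutoffs and rates for $\alpha>1$.

| Regime | $\widetilde m$ | Upper bound on $\bar R^{\rm ub}(\tilde{\mathbf p})$ |
|---|---|---|
| $\lceil x\rceil\ge m$ | $m$ | $\min\{m/M-1,\ m\}$ |
| $M<1$ and $\lceil x\rceil<m$ | $\lceil n^{1/\alpha}\rceil$ | $2n^{1/\alpha}+1$ |
| $1\le M<\lceil x\rceil<m$ | $\lceil (nM)^{1/\alpha}\rceil$ | $2n^{1/\alpha}/M^{1-1/\alpha}$ |
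| $\lceil x\rceil\le M$ | $M$ | $n\dfrac{M^{1-\alpha}-m^{1-\alpha}}{1-m^{1-\alpha}}\le \dfrac n{M^{\alpha-1}}$ |

Theorem 1 is [1, Theorem 1], with the cutoff rounded into its admissible range. Theorem 2 contains [1, Theorem 2], since $n=\omega(m^\alpha)$ falls in the first row. It also covers [1, Theorem 3], whose cutoffs and rate orders we take as listed in [1, Sec. V] (see Section V below for one exponent). The boundary regimes $n=\Theta(m^\alpha)$ and $M=\Theta(n^{1/(\alpha-1)})$, omitted from [1], are included.

Both theorems rest on the following bound.

**Theorem 3 (Converse).** For every popularity distribution and every $0<\theta\le1/(nM_+)$,
$$
9\bar R^*\ \ge\ U:=n\Big(\sum_{f=1}^m\min\{q_f,\theta\}-M\theta\Big). \tag{4}
$$

### A. Proof of the Converse

We may assume $U>0$. Put
$$
w_f=\min\{1,q_f/\theta\},\qquad N=\sum_fw_f,\qquad\mu=n\theta N,\qquad c=\lceil U/2\rceil .
$$
Then $U=n\theta(N-M)$. Since $n\theta M_+\le1$, we have $(c-1)M_+\le(N-M)/2$ and $\mu\le U+1$. Therefore
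$$
c-1\le\frac N2,\qquad N-cM\ge\frac{N-M}2,\qquad\mu\le3c. \tag{5}
$$

*Step 1: a random cut.* Mark each user $u$ independently with probability $\min\{1,\theta/q_{d_u}\}$. A user is marked and requests $f$ with probability $\theta w_f$. Hence the number $K$ of marked users is binomial with mean $\mu$. Given the set of marked users, their demands are i.i.d. with distribution $(w_f/N)_f$.

Let $A$ consist of the first $k=\min\{K,c\}$ marked users, and let $S$ be the set of files they request. The set $A$ is a function of the marks. By Bonferroni's inequality, $w_f\le1$ and (5),
$$
\mathbb P(f\in S\mid A)\ \ge\ k\frac{w_f}N-\binom k2\frac{w_f^2}{N^2}\ \ge\ \frac34\cdot\frac{kw_f}{N}. \tag{6}
$$
Bernoulli's inequality gives $k\ge c\,(1-(1-1/c)^K)$, so
$$
\mathbb E k\ \ge\ c\Big(1-\Big(1-\frac{\mu}{nc}\Big)^n\Big)\ \ge\ c\,(1-e^{-\mu/c})\ \ge\ \frac{1-e^{-3}}3\,\mu\ \ge\ \frac8{27}\,\mu. \tag{7}
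$$
The third inequality uses $\mu/c\le3$ and the concavity of $1-e^{-z}$.

*Step 2: the chain rule.* For a fixed set $a$ of users, with caches $Z_a$, define
$$
h_f(a)=\tfrac1F\,H(W_f\mid Z_a,W_1,\dots,W_{f-1})\in[0,1].
$$
The chain rule gives $\sum_f(1-h_f(a))=I(W;Z_a)/F\le|a|M$. Since $w_f\le1$, it follows from (5) that
$$
\sum_fw_fh_f(a)\ \ge\ N-|a|M\ \ge\ \frac{N-M}2\qquad\text{whenever }|a|\le c. \tag{8}
$$
Since conditioning reduces entropy, the chain rule also gives, for each fixed set $s$ of files,
$$
H(W_s\mid Z_a)\ge F\sum_{f\in s}h_f(a). \tag{9}
$$

*Step 3: decoding.* Consider schemes with expected rate at most $R$ and vanishing error probability. The length of $X$ has mean at most $RF$, and hence entropy $O(\log F)$. Thus $H(X)\le RF+o(F)$. The files $W_S$ comprise at most $nF$ bits and are decoded from $(X,Z_A,\mathbf d,A)$, so Fano's inequality gives
$$
H(W_S\mid Z_A,\mathbf d,A)\le H(X)+o(F)\le RF+o(F).
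$$
The pair $(\mathbf d,A)$ determines $S$ and is independent of the library and the caches. We may therefore apply (9) to each of its values. Then (6), (8) and (7), in this order, give
$$
R+o(1)\ \ge\ \mathbb E\sum_f\mathbb P(f\in S\mid A)\,h_f(A)\ \ge\ \frac38\cdot\frac{N-M}N\,\mathbb Ek\ \ge\ \frac{\mu(N-M)}{9N}=\frac U9 .
$$
Letting $F\to\infty$ proves (4). ∎

### B. Matching the Achievable Rate

Any cutoff at which the popularity crosses the level $1/(nM_+)$, up to a constant factor, is order optimal.

**Corollary 1.** Let the popularity distribution be arbitrary, and let $\beta\ge1$. Suppose that

1. $nM_+q_f\le\beta$ for all $f>\widetilde m$, and
2. either $\widetilde m=M$ or $nM_+q_{\widetilde m}\ge1/\beta$.

Then $V\le9\beta\bar R^*$, and hence $\bar R^{\rm ub}(\tilde{\mathbf p})\le18\beta\bar R^*$.

*Proof.* Take $\theta=\min\{q_{\lceil\widetilde m\rceil},1/(nM_+)\}$ in (4). Then
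$$
U=n\theta(\widetilde m-M)+n\int_{\widetilde m}^m\min\Big\{q_{\lceil z\rceil},\frac1{nM_+}\Big\}\,dz .
$$
By condition 2, the first term is at least $(\widetilde m-M)/(\beta M_+)$. By condition 1, the second is at least $nT/\beta$. Thus $U\ge V/\beta$. The last claim follows from Lemma 2. ∎

### C. Proof of Theorem 1

Let $\gamma=m^{1-\alpha}/((1-\alpha)H_m)$. Comparison of $H_m$ with an integral shows that $\gamma\ge1$ and that $\gamma\to1$ as $m\to\infty$. In particular, $q_m\ge(1-\alpha)/m$. Taking $\theta=\min\{q_m,1/(nM_+)\}$ in (4) gives
$$
9\bar R^*\ge(1-\alpha)(m-M)\min\Big\{\frac1M,\frac nm,1\Big\}\ge\frac{1-\alpha}2\min\Big\{\frac mM-1,n,m\Big\}.
$$
For the second inequality, use $m-M\ge m/2$ if $M\le m/2$, and $\min\{1/M,n/m,1\}\ge1/m\ge1/(2M)$ otherwise. This proves the last inequality of (2).

The first inequality of (2) follows from (1) and $\bar m\le m$.

It remains to check the middle one. For $0<\pi<1$ and $z\ge0$, we have $1-(1-\pi)^z\le-z\ln(1-\pi)\le z\pi/(1-\pi)$. Hence $\Phi\le n(1-T)+nT=n$. So we may assume $m/M-1<\min\{n,m\}$, and must show that $\Phi\le m/M-1$.

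Every $f>\widetilde m$ satisfies $nMq_f=\gamma\rho(m/f)^\alpha\le\gamma$. Therefore
$$
\Phi-\Big(\frac mM-1\Big)\le(\gamma-1)\frac{m-\widetilde m}M-\Big(\frac{\widetilde m}M-1\Big)\Big(1-\frac M{\widetilde m}\Big)^n. \tag{10}
$$
The right side is nonpositive if $\widetilde m=m$, and also if $\alpha=0$, where $\gamma=1$.

In the remaining case $\alpha>0$ and $\rho<1$, and our assumption gives
$$
(1-\alpha)n<m/M<n+1,\qquad M>1/2 .
$$
Thus $m>(1-\alpha)n/2$, so $\gamma\to1$ as $n\to\infty$. Also $\rho>(1-\alpha)/2$, so $\widetilde m/M=\Theta(n)$. The first term on the right of (10) is then $o(n)$ and the subtracted term is $\Theta(n)$, both uniformly in $m$ and $M$. Hence the right side is negative for $n\ge n_0(\alpha)$. ∎

### D. Proof of Theorem 2

Let $\widetilde m=\min\{m,\max\{M,y\}\}$ for an integer $y\in[x/b,bx]$. Since $x\ge1$, the choice $y=\lceil x\rceil$ is allowed with $b=2$. We have
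$$
nM_+q_f=\frac{(x/f)^\alpha}{H_m},\qquad1\le H_m\le\frac\alpha{\alpha-1}.
$$
Every file $f>\widetilde m$ satisfies $f>y\ge x/b$. If $\widetilde m\ne M$, then $\widetilde m\le y\le bx$. So Corollary 1 applies with $\beta=b^\alpha\alpha/(\alpha-1)$, which proves (3) and its extension.

The first row of Table I follows from (1) and $\bar m\le m$. In the other rows $1\le\widetilde m<m$, and
$$
T\le\frac{\int_{\widetilde m}^mz^{-\alpha}dz}{\int_1^mz^{-\alpha}dz}=\frac{\widetilde m^{1-\alpha}-m^{1-\alpha}}{1-m^{1-\alpha}}\le\widetilde m^{1-\alpha}.
$$
With Lemma 2, this gives the last row. If $\widetilde m=\lceil x\rceil$, it gives $nT\le nx^{1-\alpha}=x/M_+$. The second row then follows from $\bar m\le\widetilde m+nT\le2x+1$, and the third from $V\le(x+1-M)/M+x/M\le2x/M$. ∎

## V. Discussions

*Arbitrary popularities.* For any distribution, including Zipf with $\alpha=1$, the cutoff
$$
\widetilde m=\max\big\{M,\ \#\{f:nM_+q_f\ge1\}\big\}
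$$
satisfies Corollary 1 with $\beta=1$. Random LFU and RAP are thus within a factor of 9 of the optimum for $M\ge1$, and within a factor of 18 for $M<1$. For $M<1\le\widetilde m$, the rate $V$ is also achievable: all users cache the same part of file 1, and the server multicasts the rest of the first $\widetilde m$ files and unicasts the other requests. Hence
$$
V/9\le\bar R^*\le V
$$
for all parameters. The existence of a gap independent of the distribution is due to [6].

*The role of the random cut.* A fixed set of users mostly requests the few most popular files, which its pooled caches can hold. For example, take $\alpha=2$, $M=1$ and $m\ge\sqrt n$. The bound of [7] for $k$ fixed users is at most $k\sum_{f>k}q_f\le1$, whereas $\bar R^*=\Theta(\sqrt n)$. Marking selects users whose requests are spread over an effective library of $N$ files. Given the selected set, these requests are still i.i.d., which is all that the chain-rule argument needs.

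*The LFU regime.* Two details of the last row of Table I deserve mention. First, the discussion in [1, Sec. V] prints the rate as $\Theta(n/M^\alpha)$. The exponent should be $\alpha-1$: for $m\ge2M$, Corollary 1 gives $\bar R^*=\Omega(nT)=\Omega(n/M^{\alpha-1})$.

Second, for noninteger $M$, the cutoff $\widetilde m=M$ cannot be replaced by an integer. If $M$ is a half-integer, every integer cutoff leaves each user missing at least a fraction $1/(2M+1)$ of its file. When $\alpha>2$ and $M^{\alpha-2}/n\to\infty$, this is of larger order than $\bar R^*\le n/M^{\alpha-1}$. This is why Section III-A interprets $\widetilde m=M$ as LFU with one partially stored file.
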